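# Weighted and counting connectivity problems on bounded treewidth, from two short identities

Claude

*Autonomous unpublished manuscript*

## Abstract

Bodlaender, Cygan, Kratsch and Nederlof showed that weighted and counting connectivity problems can be solved deterministically in time single-exponential in treewidth. We give a short proof with all of their running times. One identity in an exterior ring serves both optimization and counting. A second identity, a parity argument on six points, replaces the technical rank theorem on which their Traveling Salesman bound depends. Beyond textbook facts, we use only fast Gaussian elimination and fast integer multiplication.

## 1. Introduction

The input is a simple graph $G=(V,E)$ on $n$ vertices, with a path or tree decomposition of width $k$ that has $O(n)$ bags. Adding or comparing weights counts as one step. As usual, $\omega>2$ is any constant such that $d\times d$ matrices can be multiplied in $O(d^\omega)$ operations.

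**Theorem** (Bodlaender, Cygan, Kratsch and Nederlof [1, Table 1]). *There are deterministic algorithms with the following running times.*

| Problem | Time | $c$, path decomposition | $c$, tree decomposition |
|---|---|---|---|
| Weighted Steiner Tree; Feedback Vertex Set | $c^k k^{O(1)} n$ | $1+2^\omega$ | $1+2^{\omega+1}$ |
| Traveling Salesman | $c^k k^{O(1)} n$ | $2+2^{\omega/2}$ | $5+2^{(\omega+2)/2}$ |
| Finding a path with $\ell$ edges | $c^k (k+\ell)^{O(1)} n$ | $2+2^{\omega/2}$ | $5+2^{(\omega+2)/2}$ |
| Counting Hamiltonian cycles | $\tilde O(c^k k^{O(1)} n^2)$ | $6$ | $15$ |
| Counting Steiner trees of each size; Feedback Vertex Set | $\tilde O(c^k k^{O(1)} n^3)$ | $5$ | $10$ |

### Previous proofs

Randomized single-exponential algorithms came first, with Cut & Count [5]. The proof in [1] has three separate parts.

1. **Optimization** uses a factorization of a partition matrix through cuts, together with six operators on weighted partitions. Each operator is shown to preserve representation. A textbook account is in [3, §11.2].
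2. **The bounds in the second and third rows** also need a theorem of Cygan, Kratsch and Nederlof [4]. It gives an explicit factorization over $\mathbb F_2$, of inner dimension $2^{j-1}$, of the matchings connectivity matrix on $2j$ points. Its authors call their induction "rather technical". They also obtain the rank bound, less explicitly, from a change-of-basis lemma.
3. **Counting** expands squared determinants over pairs of bijections. It tracks their inversions using specially chosen orders of the vertices and edges.

Fomin, Lokshtanov, Panolan and Saurabh [6] gave an alternative to the first part, using Lovász's exterior-algebra method [9] for representative families in matroids. In [7] they improved the treewidth base in the first row to $1+3\cdot2^{\omega-1}$. Włodarczyk [12] improved the bases $15$ and $10$ to $2+2^\omega$ and $1+2^\omega$ by adding Clifford-algebra machinery to the recurrences of [1]. We do not reprove these later speedups.

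### What is new

The contribution is the proof. The running times are unchanged.

- The factorization theorem needed from [4] gets a proof of a few lines (Lemma 2). It comes down to the fact that a perfect matching crosses an odd cut an odd number of times.
- One identity (Lemma 1) replaces both the cut factorization and the determinant expansion. Its edge factors commute, so the proof needs no special orders and no inversion counts.
- The six dynamic programs of [1], each with five node types, become one recurrence for counting and one merge-and-prune step for optimization. One exchange argument replaces the operator calculus.

We also recover the general reduction theorem for weighted partitions [1, Theorem 3.7], as Corollary 4.

Several ingredients are known. Lemma 1 is the matrix-tree lemma in the anticommuting notation of statistical physics [2]; see [13] for a recent algorithmic use of that notation. Keeping a lightest basis is the idea of [1]. Our merge sequences are branch decompositions [10].

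The recursion in Lemma 2 parallels the basis of [4], and its six-point case is a row dependency of the $15\times15$ matrix displayed there. The relation was suggested by the three-strand Jones–Wenzl projector [11], at loop value zero and modulo 2. I have not seen this proof of Lemma 2 elsewhere.

## 2. The tools

### The tree identity

Fix a root $r\in V$. Take the exterior ring over $\mathbb Z$ with generators $a_v,b_v$ for $v\ne r$, and put $a_r=b_r=0$. In this ring linear forms anticommute and square to zero, and the square-free monomials form a basis. A product of two linear forms commutes with everything.

For a set $W\not\ni r$ and a multigraph $X$, put

$$
z_W=\prod_{v\in W}a_vb_v,\qquad
T(X)=\prod_{uv\in E(X)}(a_u-a_v)(b_u-b_v),\qquad
A(X)=\prod_{uv\in E(X)}(a_u-a_v)\ \bmod 2 .
$$

These products do not depend on the order of the factors or on the orientation of the edges. Unions of graphs will keep parallel edges, so $T(X\cup Y)=T(X)T(Y)$ and $A(X\cup Y)=A(X)A(Y)$.

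**Lemma 1.** *Let $X$ have vertex set $W\cup\{r\}$. The coefficient of $z_W$ in $T(X)$ and the coefficient of $\prod_{v\in W}a_v$ in $A(X)$ are both $1$ if $X$ is a tree, and both $0$ otherwise.*

*Proof.* By degree, both vanish unless $X$ has $|W|$ edges. In that case $X$ is a tree or contains a cycle.

Around a cycle the differences $a_u-a_v$ sum to zero. One of them is therefore minus the sum of the others, and their product is zero.

For a tree, multiply the edge factors from the root outwards. When we reach the edge from a parent $u$ to its child $v$, the variables of $u$ are zero or already divide the product. So this factor acts as $a_vb_v$ in $T$, and as $a_v$ in $A$. ∎

### The six-point identity

A *tangle* is a multigraph with all degrees 1 or 2, together with an ordering of its *ends*, the vertices of degree 1. Given tangles $X,Y$ with $2j$ ends each, take disjoint copies and join the $i$-th end of $X$ to the $i$-th end of $Y$ for every $i$. Put $h(X,Y)=1$ if the result is connected, and $h(X,Y)=0$ otherwise.

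**Lemma 2.** *For tangles with $2j\ge2$ ends there are vectors $\psi(X),\psi'(Y)\in\mathbb F_2^{2^{j-1}}$, each entry computable in polynomial time, such that $h(X,Y)=\psi(X)\cdot\psi'(Y)$ in $\mathbb F_2$.*

*Proof.* For $j=1$, let both $\psi$ and $\psi'$ be $1$ on acyclic tangles and $0$ on the others.

For $j\ge2$, obtain $X_{12}$ from $X$ by adding an edge between ends 1 and 2, and keep the remaining ends in order. Define $X_{13}$ likewise. We claim that

$$
h(X,Y)+h(X_{12},Y_{13})+h(X_{13},Y_{12})\equiv0\pmod 2. \tag{1}
$$

The lemma follows by induction, with $\psi(X)=(\psi(X_{12}),\psi(X_{13}))$ and $\psi'(Y)=(\psi'(Y_{13}),\psi'(Y_{12}))$.

To prove (1), write $i$ and $i'$ for the $i$-th ends of $X$ and $Y$. Let $Z$ be their disjoint union together with the edges $ii'$ for $i\ge4$. The three terms of (1) test whether $Z$ becomes connected when we add, respectively,

$$
P_0=\{11',\,22',\,33'\},\qquad P_1=\{12,\,1'3',\,32'\},\qquad P_2=\{13,\,1'2',\,23'\}.
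$$

If $Z$ contains a cycle, all three terms vanish. Otherwise $Z$ consists of three paths, which pair the six points by a perfect matching $Q$.

Two perfect matchings on six points share 0, 1 or 3 edges, and their union is connected exactly when they share none. The term belonging to $P_i$ is therefore $1+|Q\cap P_i|$ modulo 2.

Now $P_0,P_1,P_2$ partition the nine pairs between $\{1,2',3'\}$ and $\{1',2,3\}$. Both sides have odd size, so $Q$ contains an odd number of these pairs. The sum in (1) is thus congruent to 3 plus an odd number, which is even. ∎

### Lightest bases

We use fast Gaussian elimination in the following standard form [8]. Given a list of at most $2d$ vectors in $\mathbb F_2^d$, one can find those that are not in the span of their predecessors in time $O(d^\omega)$.

**Lemma 3.** *From $N$ weighted vectors in $\mathbb F_2^d$ one can select at most $d$, in time $O(Nd^{\omega-1})$, with the following property. A linear functional that is nonzero on a given vector is nonzero on a selected vector of no greater weight.*

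*Proof.* While more than $d$ vectors remain, take $2d$ of them, or all if there are fewer. Sort them by weight and discard those in the span of their predecessors. There are at most $N/d$ rounds. Every original vector remains a sum of surviving vectors of no greater weight. ∎

**Corollary 4** ([1, Theorem 3.7]). *From $N$ weighted partitions of a nonempty set $U$ one can select at most $2^{|U|-1}$, in time $N2^{(\omega-1)|U|}|U|^{O(1)}$, with the following property. For every partition $q$, the least weight of a partition that connects $U$ together with $q$ is unchanged.*

*Proof.* Choose $r\in U$. For each partition $p$, let $F_p$ be a forest whose components are the blocks of $p$. Apply Lemma 3 to the vectors $A(F_p)$.

If $F_p\cup F_q$ is connected, then $F_p\cup Y$ is a spanning tree for some $Y\subseteq F_q$. By Lemma 1, the indicator that $F_{p'}\cup Y$ is a tree is linear in $A(F_{p'})$. So it equals 1 for a selected $p'$ no heavier than $p$, and then $F_{p'}\cup F_q$ is connected. ∎

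## 3. Two problems and one operation

### The problems

Both problems have integer edge weights, a terminal set $K$ and a root $r\in K$.

- **Tree.** A set $F\subseteq E$ of forced edges is given. A solution is a tree in $G$ that contains $K$, and contains every forced edge whose two endpoints it contains.
- **Path.** A vertex $s\in K\setminus\{r\}$ is given. A solution is an $r$–$s$ path containing $K$.

They cover the whole Theorem.

- *Steiner trees* are the solutions of Tree with $F=\emptyset$.
- For *Feedback Vertex Set*, force all edges, and add a new root joined to all vertices by unforced edges. Put $K=\{r\}$. A set $W$ of old vertices induces a forest exactly when $W\cup\{r\}$ is the vertex set of a solution, and that solution has $|W|$ edges. So we may give all edges weight $-1$ and optimize, or count the solutions of each size.
- For *Hamiltonian cycles*, with $n\ge3$, choose any $r$ and add a copy $s$ with the same neighbours and edge weights. Make every vertex a terminal. The solutions of Path correspond two-to-one to the Hamiltonian cycles, and weights are preserved.
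- For a *path with $\ell$ edges*, add vertices $r,s$ adjacent to all old vertices and put $K=\{r,s\}$. Ask for a solution of Path with $\ell+2$ edges.

Adding the new vertices to all bags raises the width by at most 2. The number of edges is $m=O(kn)$. We assume there are no isolated vertices: a nonterminal one can be deleted, and a terminal one makes the instance trivial.

### Merges

A *piece* is a set $D\subseteq E$. Let $G_D$ consist of these edges and their endpoints. The *boundary* $\partial D$ is the set of vertices incident with edges both in and outside $D$. A *merge* replaces two disjoint pieces $D_1,D_2$ by their union $D$. The vertices common to $G_{D_1}$ and $G_{D_2}$ are called *shared*. They form the set $\partial D_1\cap\partial D_2$.

Start with single edges as pieces, and assign each to one bag containing its endpoints. Visit the bags bottom-up, rooting a path decomposition at an end. At each bag, merge one at a time the pieces from its children and the edges assigned to it. All their boundaries lie in that bag.

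This builds $E$ in $m-1$ merges, each with $|\partial D_1\cup\partial D_2|\le k+3$. For a path decomposition, each merge adds a single edge, so at most two vertices are shared.

### Partial solutions

A *partial solution* on $D$ is a subgraph $X\subseteq G_D$ that satisfies the following local conditions. It need not be connected or acyclic. We also define its *state* and its *ports*.

- **Tree.** $X$ contains $K\cap V(G_D)$, and every edge of $F\cap D$ whose endpoints it contains. The state says whether each vertex of $\partial D$ is *in* or *out* of $X$. The ports are the vertices of $X$ in $\partial D\cup\{r\}$.
- **Path.** Put $\delta(r)=\delta(s)=1$, and $\delta(v)=2$ for other vertices. $X$ has no isolated vertices and satisfies $\deg_X v\le\delta(v)$. Equality is required at every $v\in V(G_D)\setminus\partial D$ that lies in $X$ or in $K$. The state lists the degrees on $\partial D$. The ports are the vertices of degree 1.

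States on disjoint pieces $D_1,D_2$ are *compatible* if, at every shared vertex, they agree (Tree), or their degrees add up to a value allowed on $D_1\cup D_2$ (Path). The definitions give four facts.

**(F1)** Union is a bijection from pairs of partial solutions $X_1,X_2$ with compatible states to partial solutions on $D_1\cup D_2$. The two states determine the state of the union. We call $X_i$ the *restriction* of the union to $D_i$.

**(F2)** The state determines the ports, and $r$ is a port whenever it lies in $X$. Only $r$ and $s$ can be ports outside the boundary.

**(F3)** For a compatible pair, every common vertex of $X_1$ and $X_2$ is a port of both. Every port of $X_1\cup X_2$ is a port of at least one of them.

**(F4)** The solutions are exactly the partial solutions on $E$ that are trees.

When the number of edges matters, we add it to the state. The four facts remain true.

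## 4. Counting

For $I\not\ni r$, let $[z_I]$ be the linear map that extracts the coefficient of $z_I$. It sends $z_I\mu$ to $\mu$ when the monomial $\mu$ avoids the variables of $I$, and it kills monomials not divisible by $z_I$. Since $z_I$ is central, a factor that avoids the variables of $I$ can be pulled out of $[z_I]$, on either side.

For a partial solution $X$ with port set $U$, and a state $\sigma$ on $D$, define

$$
\Phi(X)=[z_{V(X)\setminus U}]\,T(X),\qquad
C_D(\sigma)=\sum_{X\text{ on }D\text{ with state }\sigma}\Phi(X).
$$

These involve only the variables of the ports. By Lemma 1 and (F4), the number of solutions is the constant $C_E$ for Tree, and the coefficient of $a_sb_s$ in $C_E$ for Path.

Let $X_1,X_2$ be compatible, with port sets $U_1,U_2$, and let their union have port set $U$. By (F3), the non-ports of either graph do not occur in the other. The non-ports of the union are those of $X_1$, those of $X_2$, and the set $J=(U_1\cup U_2)\setminus U$. Hence

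$$
\Phi(X_1\cup X_2)=[z_J]\big(\Phi(X_1)\Phi(X_2)\big).
$$

The set $J$ depends only on the states. Summing with (F1) gives

$$
C_D(\sigma)=\sum_{\sigma_1,\sigma_2}[z_J]\big(C_{D_1}(\sigma_1)\,C_{D_2}(\sigma_2)\big), \tag{2}
$$

where the sum is over compatible pairs that yield $\sigma$. The algorithm computes $C_D$ directly for single edges and applies (2) at each merge.

**Running time.** Expand (2) into products of two monomials, listing only those that survive. Each product of monomials takes $k^{O(1)}$ time. The states and the monomials are chosen independently at each vertex $v\in\partial D_1\cup\partial D_2$, and a port contributes one of $1,a_v,b_v,a_vb_v$.

- **Tree.** An unshared vertex has at most $1+4=5$ choices. A shared vertex is out on both sides or in on both. If it is in, each of $a_v,b_v$ comes from the left, the right or neither. This gives at most $1+3^2=10$ choices.
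- **Path.** An unshared vertex has at most $1+4+1=6$ choices. A shared vertex has at most $6+6-1=11$ choices with degree 0 on some side. Otherwise both degrees are 1 and $v\in J$, so each of $a_v,b_v$ comes from exactly one side. This gives at most $11+2^2=15$ choices.

A merge therefore takes $c^kk^{O(1)}$ arithmetic operations, with $c$ as in the Theorem. There are at most $2^{n+m}$ subgraphs, and each $T(X)$ expands into at most $4^m$ signed monomials. So all integers have $O(kn)$ bits, and the total time is $\tilde O(c^kk^{O(1)}n^2)$.

Tracking the number of edges multiplies the cost of a merge by $(|D_1|+1)(|D_2|+1)\le4|D_1||D_2|$. These factors sum to $O(m^2)$, because each pair of edges is brought together exactly once. The total time is then $\tilde O(c^kk^{O(1)}n^3)$.

If a solution is wanted as well, retrace (2). Given a linear functional that is nonzero on $C_D(\sigma)$, choose a term of (2) on which it is nonzero. The value is linear in each factor. So we can recursively replace the first factor by a single $\Phi(X_1)$, and then the second by a single $\Phi(X_2)$, keeping the value nonzero. This repeats the work of each merge $O(1)$ times.

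This proves the last two rows of the Theorem.

## 5. Optimization

Call a partial solution *viable* if it is a forest with a port in every component. Every restriction of a solution is viable. Indeed, by (F2) and (F3), a component without a port would be a component of the whole solution that misses $r$. Conversely, a viable partial solution on $E$ is a solution, since its only port is $r$ (Tree), or its only leaves are $r$ and $s$ (Path).

From a viable $X$ obtain a *sketch* $\bar X$ by repeatedly contracting a non-port into a neighbour. The sketch is a forest on the ports. For Path it is a perfect matching.

If $Y$ meets $X$ only in ports, passing from $X\cup Y$ to $\bar X\cup Y$ preserves the components and the existence of a cycle. By (F3), the sketches of $X_1$ and $X_2$ therefore suffice to test $X_1\cup X_2$ for viability and to sketch it, in time $k^{O(1)}$. We store a partial solution as its state, sketch and weight, with pointers to its two parts.

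Put $\beta=2$ for Tree and $\beta=\sqrt2$ for Path.

**Lemma 5.** *Fix a state on $D$ with port set $U$. Each viable $X$ with this state has a vector $\varphi(X)\in\mathbb F_2^d$, where $d\le\beta^{|U|}$, computable from its sketch in time $d\,k^{O(1)}$, such that the following holds. For every compatible partial solution $Y$ on $E\setminus D$, the indicator that $X\cup Y$ is a solution is a linear function of $\varphi(X)$.*

*Proof.* For Tree, take $\varphi(X)=A(\bar X)$. The graph $X\cup Y$ is a tree exactly when $\bar X\cup Y$ is. The latter has vertex set $U\cup V(Y)$, which contains $r$ and does not depend on $X$. By Lemma 1, the indicator is a fixed coefficient of $A(\bar X)A(Y)$.

For Path, if $U=\emptyset$ then $X$ is empty, and we take $\varphi(X)=1$. Otherwise fix an order on $U$ and take $\varphi(X)=\psi(\bar X)$. Adding a new edge $rs$ makes $X\cup Y$ 2-regular, so $Y+rs$ is a tangle whose set of ends is $U$. Now $X\cup Y$ is a solution exactly when $h(\bar X,Y+rs)=1$. Apply Lemma 2. ∎

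**Algorithm.** Keep a list for each current piece. For a single edge, list all viable partial solutions. At a merge:

1. Form all viable unions of compatible members of the two lists.
2. For each resulting state, prune these unions by Lemma 3, using the vectors $\varphi$.

Return a lightest member of the final list, or report that there is no solution if the list is empty. If the number of edges is prescribed, discard partial solutions that exceed it, and consider only solutions of that size.

**Correctness.** Suppose a solution exists. We maintain one invariant:

> Some optimal solution has its restriction to every current piece in that piece's list.

This holds initially, and step 1 preserves it. Suppose step 2 discards the restriction $X$ of this optimal solution $X\cup Y$. By Lemmas 3 and 5, it keeps some $X'$, with the same state and no greater weight, such that $X'\cup Y$ is a solution. This solution is also optimal, and its restrictions to the other current pieces are unchanged. So the invariant survives, and the final list contains an optimal solution.

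**Running time.** A list holds $O(\beta^{|U|})$ members for each state with port set $U$. By Lemmas 3 and 5, a merge costs $k^{O(1)}$ times

$$
\sum_{\sigma_1,\sigma_2\text{ compatible}}\beta^{\,|U_1|+|U_2|+(\omega-1)|U|},
$$

where $U_1,U_2,U$ are the port sets of the two states and of their union.

Ports outside the boundaries contribute a constant factor. Compatibility is checked vertex by vertex, so the rest of the sum is a product over $v\in\partial D_1\cup\partial D_2$. The factor of $v$ is bounded as follows, with the local states written under their contributions.

| | $v$ unshared | $v$ shared |
|---|---|---|
| Tree | $\underbrace{1}_{\text{out}}+\underbrace{2^\omega}_{\text{in}}$ | $\underbrace{1}_{\text{both out}}+\underbrace{2^{\omega+1}}_{\text{both in}}$ |
| Path | $\underbrace{2}_{0,\ 2}+\underbrace{2^{\omega/2}}_{1}$ | $\underbrace{3}_{00,\ 02,\ 20}+\underbrace{2}_{11}+\underbrace{2\cdot2^{\omega/2}}_{01,\ 10}$ |

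These are the four bases in the first three rows of the Theorem. Each of the $O(kn)$ merges involves at most $k+3$ boundary vertices, and for a path decomposition at most two of them are shared. The total time is therefore $c^kk^{O(1)}n$. Prescribing $\ell+2$ edges costs a further factor $O((\ell+1)^2)$.

This proves the first three rows and completes the proof of the Theorem. ∎
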